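\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bff}{\mathbf f}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sgp}{\boldsymbol\sigma\cdot p}

\begin{document}

\title[Relativistic mean-field nuclei at strong coupling]{Existence of nuclei of every size in relativistic mean-field theory at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relativistic mean-field equations describe a nucleus by orthonormal Dirac spinors coupled to the $\sigma$, $\omega$ and $\rho$ mesons and to the photon. Their variational theory has required small coupling constants and has been conditional on binding inequalities. We consider the model with a nonlinear self-coupling of the $\sigma$ meson, in regimes where the meson coupling constants are arbitrarily large. We prove that every number of protons and neutrons has a ground state, provided the electric charge is small enough. No symmetry is imposed. The strict binding inequalities hold and the nuclei saturate: their binding energy is proportional to the number of nucleons and their density is bounded independently of it. The proof rests on a min-max principle, on field estimates that are uniform in the couplings and in the number of nucleons, and on the attraction exerted by the tail of the $\sigma$ field.
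\end{abstract}

\maketitle

\section{Introduction}

This paper proves the existence of nuclei with any number of protons and neutrons in a relativistic mean-field model with large coupling constants and a nonlinear self-coupling of the $\sigma$ meson.

Relativistic mean-field theory treats the nucleons as Dirac particles moving in classical meson fields (see \cite{Reinhard}). In applications the coupling constants are of order ten, and the $\sigma$ field usually carries the self-coupling of Boguta and Bodmer \cite{BB}. The mathematical study of the theory began with Rota Nodari \cite{RN}. She considered the model without self-coupling, for coupling constants that are small in terms of the number of nucleons. She showed that minimizers of a constrained problem solve the equations, and that minimizing sequences are compact if and only if strict binding inequalities hold. These inequalities were not verified. It thus remained to show that nuclei exist, and to reach the strong couplings for which the theory is meant.

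We recall the static equations. Let $A=Z+N\ge1$, and let $\psi_1,\dots,\psi_A\in H^1(\R^3,\mathbb C^2\otimes\mathbb C^4)$ be orthonormal. The factor $\mathbb C^2$ is the isospin: the first $Z$ orbitals are protons ($\tau_0=1$) and the others are neutrons ($\tau_0=-1$). We write $Q_p,Q_n$ for the projectors $\frac12(1\pm\tau_0)$, and
\[
\rho=\sum_k|\psi_k|^2,\qquad \rho_s=\sum_k\psi_k^*\beta\psi_k,\qquad \rho_p=\sum_k|Q_p\psi_k|^2,\qquad \rho_n=\rho-\rho_p .
\]
With $H_0=-i\boldsymbol\alpha\cdot\nabla+\beta m$ the free Dirac operator, the equations are
\begin{equation}\label{rmf}
\begin{gathered}
\big(H_0+g_\sigma\beta\sigma+g_\omega\omega_0+g_\rho\tau_0R_{00}+eQ_pA_0\big)\psi_k=\lambda_k\psi_k,\\
(-\Delta+m_\sigma^2)\sigma+b_2\sigma^2+b_3\sigma^3=-g_\sigma\rho_s,\qquad
(-\Delta+m_\omega^2)\omega_0=g_\omega\rho,\\
(-\Delta+m_\rho^2)R_{00}=g_\rho(\rho_p-\rho_n),\qquad -\Delta A_0=e\rho_p .
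\end{gathered}
\end{equation}
Throughout the paper we assume
\begin{equation}\label{order}
0<m_\sigma<m_\omega=m_\rho\le m,\quad m_\sigma\le\tfrac34m,\quad 0\le 2g_\rho\le g_\omega,\quad 0<g_\sigma^2<g^2:=g_\omega^2-g_\rho^2 .
\end{equation}
The physical values satisfy these inequalities, and $m_\rho$ and $m_\omega$ differ by a few percent at most. We set $S=g_\sigma\sigma$ and
\[
\theta=\frac{g_\sigma^2}{g^2}<1,\qquad a=\frac{g_\omega^2+g_\rho^2}{g_\sigma^2m_\omega^2},\qquad
W(t)=\frac{m_\sigma^2}2t^2+\frac{b_2}{3g_\sigma}t^3+\frac{b_3}{4g_\sigma^2}t^4 .
\]
By \emph{strong coupling} we mean that $g$ is large, while $W$ and the ratios $g_\sigma:g_\omega:g_\rho$ are fixed.

It is convenient to regroup the vector fields into four nonnegative potentials $\bV=(V_j)$, $j\in\{0,p,n,c\}$. Let $Q_0=1$, $Q_c=Q_p$, $\rho_j=\sum_k|Q_j\psi_k|^2$ and
\[
K_0=\frac{-\Delta+m_\omega^2}{g^2},\qquad K_p=K_n=\frac{-\Delta+m_\omega^2}{2g_\rho^2},\qquad K_c=\frac{-\Delta}{e^2}.
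\]
A field whose coupling constant vanishes is set to zero. With $V=\sum_jV_jQ_j$, the system \eqref{rmf} becomes
\begin{equation}\label{sys}
(H_0+\beta S+V)\psi_k=\lambda_k\psi_k,\qquad -\Delta S+W'(S)=-g_\sigma^2\rho_s,\qquad V_j=K_j^{-1}\rho_j .
\end{equation}
The energy of a solution is $\sum_k\lambda_k+\cF(S)-\cG(\bV)$, where
\[
\cF(S)=\frac1{g_\sigma^2}\int_{\R^3}\Big(\frac{|\nabla S|^2}2+W(S)\Big),\qquad \cG(\bV)=\frac12\sum_j(V_j,K_jV_j).
\]

The Dirac operator is unbounded from below, so a ground state has to be defined with care. We do so in a range of fields for which the Dirac sea stays at negative energies. Given $s_0\le m/2$ and a small fraction $v$ of $m$, let
\[
\cS=\{S\in H^1:|S|\le s_0\},\qquad \cV=\{\bV:\ \cG(\bV)<\infty,\ 0\le V_j\le v\},
\]
with $V_c\in\dot H^1$. Write $\psi=(\varphi,\chi)$ for the upper and lower components. Let $F=F_p\oplus F_n\subset H^1$ be a space of upper components, with $Z$ proton and $N$ neutron dimensions. Let $\Sigma(F,S,\bV)$ be the sum of the $A$ largest eigenvalues of the restriction of the quadratic form of $H_0+\beta S+V$ to $F\oplus L^2$. We introduce the problem
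\begin{equation}\label{minmax}
I(Z,N)=\inf_{F,\ S\in\cS}\cE(F,S),\qquad
\cE(F,S)=\cF(S)+\sup_{\bV\in\cV}\big\{\Sigma(F,S,\bV)-\cG(\bV)\big\}.
\end{equation}
This is a nonlinear version of the min-max principle of Talman \cite{Talman} and Dolbeault, Esteban and S\'er\'e \cite{DES}. It replaces the constraint on the negative spectral projector used in \cite{ES,RN}. Our solutions satisfy that constraint, since their eigenvalues are positive.

Our main result is the following.

\begin{thm}\label{main}
There is a universal constant $C_0$ with the following property. Suppose that there are positive numbers $s,d,v,\mu$ with $s\le d$, $m-s<\mu<m$ and $s_0:=d+\theta v\le m/2$ such that, for $\delta:=\mu-m+d$,
\begin{enumerate}
\item[(H1)] $W(t)>0$ for $0<|t|\le s_0$, and $\sgn(t)W'(t)\ge m_\omega^2(|t|-d)$ for $d\le|t|\le s_0$;
\item[(H2)] $W''>0$ on $[-2\theta v,\infty)$, and $|W''-m_\sigma^2|\le m^2/C_0$ on $[-2\theta v,2\theta v]$;
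\item[(H3)] $\mu^2+m_\sigma^2<m^2$, and $\displaystyle \frac{C_0\delta}{1-\theta}\Big(\frac{\sqrt{m\delta}}{m_\omega}+\frac{m_\omega}{\sqrt{m\delta}}\Big)\le v\le \frac m{C_0}$;
\item[(H4)] $\displaystyle\sqrt{2aW(-s)}<(\mu-m+s)\Big(1-\frac{3s}{2m}-\frac{C_0v}m\Big)$.
\end{enumerate}
Then there is $g_*$, independent of $Z$ and $N$, such that the following holds for all $g\ge g_*$, all $(Z,N)$ and all $0\le e\le e_*$, where $e_*>0$ may depend on $g$, $Z$ and $N$.
\begin{enumerate}
\item[i.] \emph{(Ground state)} The equations \eqref{rmf} have a solution with orthonormal orbitals, $S\in\cS$, $\bV\in\cV$, eigenvalues $\lambda_k\in[m-d,\mu]$ and energy $I(Z,N)$. No solution with positive eigenvalues, $S\in\cS$ and $\bV\in\cV$ has a lower energy.
\item[ii.] \emph{(Binding)} $I(Z,N)<I(Z',N')+I(Z-Z',N-N')$ for every splitting into two nonempty parts.
\item[iii.] \emph{(Saturation)} This solution satisfies $\|\rho\|_\infty\le\rho_*$, with $\rho_*$ independent of $Z$ and $N$, and
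\[
m-d-\frac{\delta}{2(1-\theta)}\le \frac{I(Z,N)}A\le\mu<m .
\]
\end{enumerate}
\end{thm}

The hypotheses involve neither $A$ nor the size of the couplings. Condition (H1) says that the $\sigma$ field stiffens beyond the depth $d$. The first part of (H3) says that the $\sigma$ force reaches farther than the tails of the orbitals. Condition (H4) says that matter is bound: $m-s+\sqrt{2aW(-s)}$ is the lowest energy per particle of uniform matter made of one species at rest in the potential $S=-s$. The next theorem gives two regimes in which all the hypotheses hold.

\begin{thm}\label{regimes}
The conclusions of theorem \ref{main} hold, with $s_0$ and $v$ of order $m$, in the following two cases.
\begin{enumerate}
\item[a.] \emph{(Heavy nucleons)} Fix the meson masses, the ratios of the couplings and any potential $W$ with $b_2^2<3m_\sigma^2b_3$. Assume
\begin{equation}\label{attr}
\frac{g_\sigma^2}{m_\sigma^2}>\frac{g_\omega^2+g_\rho^2}{m_\omega^2}.
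\end{equation}
There are $m_*$ and $g_*$ such that the conclusions hold for all $m\ge m_*$ and $g\ge g_*$.
\item[b.] \emph{(Arbitrary masses)} Fix any masses satisfying \eqref{order}, for instance the physical values of $m$, $m_\sigma$, $m_\omega$. Fix an effective mass $M_*$ with $m/2<M_*<\sqrt{m^2-m_\sigma^2}$, and let
\[
s=m-M_*,\qquad W(t)=\frac{m_\sigma^2}2t^2\Big(1+\frac ts\Big)^2+\frac\kappa4t^4 .
\]
There are $\theta_*,c>0$ such that, if $\theta\le\theta_*$ and $0<\kappa\le c\theta$, the conclusions hold for all sufficiently large $g$.
\end{enumerate}
\end{thm}

In case a., the condition \eqref{attr} and the inequality $g_\sigma<g$ express attraction at long range and repulsion at short range. Both are satisfied by the masses and couplings of the standard fit \cite{NL3}. In case b., the potential is of Friedberg--Lee type \cite{FL} and the eigenvalues are close to $M_*$. The binding energy is then a fixed fraction of the rest mass.

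\begin{rem}
The self-coupling is essential to our proof, which does not cover the case $b_2=b_3=0$ of \cite{RN}. We do not claim that a fitted parameter set satisfies (H1)--(H4). These conditions make pure neutron matter bound, as one expects if every $(Z,N)$ is to be bound. The minimality in i.\ is relative to the range $\cS\times\cV$, whose boundary the solution does not touch.
\end{rem}

Apart from \cite{RN}, the existence results known to us for these equations concern a single nucleon. Esteban and Rota Nodari \cite{ER1,ER2} studied a nonrelativistic limit, and Lewin and Rota Nodari \cite{LR} continued its solution to the $\sigma$--$\omega$ system by the implicit function theorem. Normalized one-particle solutions of related systems were obtained in \cite{Nolasco,CZN} under a bound on the coupling. Le Treust \cite{LT} treated the Friedberg--Lee model at large coupling. That model has no vector field, and in his result without symmetry all particles occupy the same orbital. The Dirac--Fock ground states of \cite{ES,Sere} require an upper bound on the product of the coupling constant and the number of particles. For self-bound fermions without the Dirac operator, we refer to \cite{GL,GLN,GLR,CGNO}.

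The main obstacle at strong coupling is the vector field. It mixes the occupied states with the Dirac sea, and this makes a convex contribution to the expression maximized in \eqref{minmax}. We combine Lehmann's eigenvalue bound \cite{Lehmann} with Picone's inequality to show that this contribution is controlled by $\sup V/m$, whatever the values of $g$ and $A$. A maximum principle and a local energy estimate then bound the fields, again uniformly in $g$ and $A$. Finally, we prove binding by computing the interaction of distant fragments, an idea that goes back to Bahri and Li \cite{BL} and was used for orthonormal systems in \cite{GLN}. Here it requires the sign of the tail of $S$, although $\rho_s$ has no sign.

Section \ref{secE} studies the functional $\cE$ and an approximate problem with a weak confinement. Section \ref{secP} contains the estimates on the potentials. Theorem \ref{main} is proved in section \ref{secM} and theorem \ref{regimes} in section \ref{secR}. Two lemmas are proved in the appendix.

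\section{Properties of the energy functional}\label{secE}

We assume (H1)--(H4) until the end of section \ref{secM}, and in the appendix. The letter $C$ denotes universal constants, and $C_0$ is large compared with all of them; in particular $v\le m/300$. The letter $C'$ denotes constants that may depend on the parameters and on $A$, but not on $e\in[0,1]$ or on the parameter $\varepsilon\in(0,1]$ below. We write $p=-i\nabla$, $M=m+S$ and $M_0=m-s_0\ge m/2$. Note that $0\le V\le3v$.

We add a potential $h\ge0$ acting on the upper component, and consider
\[
H=\begin{pmatrix}M+V+h&\sgp\\ \sgp&-M+V\end{pmatrix}.
\]
We shall take $h=0$ or a multiple of $h_\varepsilon=\varepsilon(1+\varepsilon^2|x|^2)^{1/2}$. In the second case we require $F\subset X=\{\varphi\in H^1:|x|^{1/2}\varphi\in L^2\}$. We keep the notation $\Sigma$, $\cE$, and write $I_{e,\varepsilon}$ for the infimum \eqref{minmax} with $h=h_\varepsilon$. Thus $I=I_{e,0}$.

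The form of $H$ defines a bounded self-adjoint operator $H_F$ on $F\oplus L^2$. It is at least $M_0$ on $F\oplus0$, and at most $\lambda_0:=-M_0+3v<0$ on $0\oplus L^2$. Hence $H_F$ has exactly $A$ eigenvalues above $\lambda_0$, $Z$ for the protons and $N$ for the neutrons, and they are all at least $M_0$. Their sum $\Sigma$ is the maximum of $\tr(HP)$ over orthogonal projectors $P$ of rank $A$ in $F\oplus L^2$. The corresponding eigenvectors satisfy $\sgp\,\varphi=(\lambda+M-V)\chi$. Their total density is therefore bounded by an integrable function $\Phi$ that depends only on $F$, and
\begin{equation}\label{lip}
|\Sigma(F,S,\bV)-\Sigma(F,S,\bV')|\le\sum_j\int|V_j-V_j'|\,\Phi .
\end{equation}

By \eqref{lip} and dominated convergence, the supremum in \eqref{minmax} is attained. A maximizer satisfies $\cG(\bV)\le3vA$, so that $\|V_c\|_6\le C'e$. The functional $\cE$ is nondecreasing in $e$ and in $h$. Adding $h$ increases it by at most $\int h\sum_k|u_k|^2$, where $(u_k)$ is an orthonormal basis of $F$. For $h=0$ it is continuous in $F$ for the $H^1$ topology, and $X$ is dense in $H^1$. These facts and \eqref{lip} give
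\begin{equation}\label{cont}
I_{0,0}\le I_{e,0}\le I_{e,\varepsilon}\le C',\qquad
\lim_{\varepsilon\to0}I_{e,\varepsilon}=I_{e,0},\qquad \lim_{(e,\varepsilon)\to(0,0)}I_{e,\varepsilon}=I_{0,0}.
\end{equation}

We say that $\bV\in\cV$ is \emph{balanced} with nonnegative densities $\rho_j\in L^1$ if
\begin{equation}\label{VI}
(K_jV_j-\rho_j,f_j)\ge0\qquad\text{for all $j$, whenever }\bV+\bff\in\cV .
\end{equation}
This holds if $V_j=K_j^{-1}\rho_j$. It also holds for a maximizer in \eqref{minmax} and the densities of the top $A$ eigenvectors, because $\Sigma(F,S,\bV+t\bff)\ge\Sigma(F,S,\bV)+t\sum_j\int f_j\rho_j$. For a balanced $\bV$ we set
\[
D(\bff)=\cG(\bV+\bff)-\cG(\bV)-\sum_j\int f_j\rho_j\ \ge\ \frac12\sum_j(f_j,K_jf_j).
\]
The following Hardy-type inequality is the reason why the couplings need not be small.

\begin{lem}\label{hardy}
If $\bV$ is balanced and $\bV+\bff\in\cV$, then for every $\tau>0$
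\[
\sum_j\int\frac{f_j^2\rho_j}{V_j+\tau}\le2D(\bff).
\]
In particular $\sum_j\int f_j^2\rho_j\le2vD(\bff)$.
\end{lem}

\begin{proof}
We drop the index $j$. Picone's inequality $\nabla V\cdot\nabla\big(u^2/(V+\tau)\big)\le|\nabla u|^2$ gives $(KV,u^2/(V+\tau))\le(u,Ku)$. Write $f=f_+-f_-$. Since $f_-\le V$ and $f_+\le v$, the function $f+f_-^2/(V+\tau)$ lies between $0$ and $f$, and $(\tau/v)f_+^2/(V+\tau)$ lies between $0$ and $f_+$. Both can be used in \eqref{VI}, which gives
\[
\int\frac{f_-^2\rho}{V+\tau}\le(KV-\rho,f)+(f_-,Kf_-),\qquad \int\frac{f_+^2\rho}{V+\tau}\le(f_+,Kf_+).
\]
The sum of the right-hand sides is at most $2(KV-\rho,f)+(f,Kf)$. Summing over $j$ gives $2D(\bff)$.
\end{proof}

The next lemma bounds $\cE$ from above in terms of an approximate solution.

\begin{lem}\label{upper}
Let $S\in\cS$, let $\bV$ be balanced with densities $\rho_j$, and let $H$ be the corresponding operator. Let $P$ be an orthogonal projector of rank $A$ in $F\oplus L^2$ with $PHP\ge(M_0-v)P$. Denote its densities by $\rho_j^P$, and let $r$ be the Hilbert--Schmidt norm of $(1-P)H_FP$. If $\bV+\bff\in\cV$, then
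\begin{multline}\label{up1}
\Sigma(F,S,\bV+\bff)-\cG(\bV+\bff)\le\tr(HP)-\cG(\bV)+\frac{3r^2}{2m}\\
+\sum_j\int\Big(f_j(\rho_j^P-\rho_j)+\frac Cmf_j^2\rho_j^P\Big)-D(\bff).
\end{multline}
Moreover,
\begin{equation}\label{up2}
\cE(F,S)\le\tr(HP)+\cF(S)-\cG(\bV)+\frac{3r^2}{2m}+Cv\sum_j\Big\|\sqrt{\rho_j^P}-\sqrt{\rho_j}\Big\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $T$ be the restriction to $F\oplus L^2$ of $H+\sum_jf_jQ_j-\lambda_0$. Its positive part $T_+$ has rank $A$, and $B:=PTP\ge2M_0-7v\ge5m/6$ on the range of $P$. The map $Y=T_+^{1/2}PB^{-1/2}$ sends the range of $P$ into that of $T_+$ and satisfies $Y^*Y\ge1$. The two ranges have the same dimension, so $YY^*\ge1$ on the range of $T_+$. This gives Lehmann's bound
\[
\tr T_+\le\tr(Y^*T_+Y)\le\tr(B^{-1}PT^2P)\le\tr B+\frac6{5m}\|(1-P)TP\|_{HS}^2 .
\]
The last squared norm is at most $\frac54r^2+C\sum_j\int f_j^2\rho_j^P$, and \eqref{up1} follows.

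Now let $u_j=\sqrt{\rho_j^P}-\sqrt{\rho_j}$. Then $\rho_j^P-\rho_j=2u_j\sqrt{\rho_j}+u_j^2$ and $\rho_j^P\le2\rho_j+2u_j^2$. By $|f_j|\le v$, the Cauchy--Schwarz inequality and lemma \ref{hardy}, the sum in \eqref{up1} is at most
\[
\Big(\frac12+\frac{Cv}m\Big)D(\bff)+Cv\sum_j\|u_j\|_2^2 .
\]
Since $v\le m/C_0$, this proves \eqref{up2}.
\end{proof}

If the range of $P$ is spanned by almost orthonormal vectors $\psi_k$, then $r^2$ is at most $(1+o(1))\sum_k\|(H-\lambda_k)\psi_k\|_2^2$, for any numbers $\lambda_k$. Also, the condition $PHP\ge(M_0-v)P$ implies that the upper components of the $\psi_k$ are linearly independent. We always take for $F$ the space they span.

\begin{lem}\label{EL}
For $\varepsilon>0$, the infimum $I_{e,\varepsilon}$ is attained at some $(F,S)$. Let $\bV$ be a corresponding maximizer, and let $\psi_k$, $\lambda_k$ be the top $A$ orthonormal eigenvectors and eigenvalues of $H_F$. Then $H\psi_k=\lambda_k\psi_k$, and
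\begin{equation}\label{VIS}
\int\nabla S\cdot\nabla u+\big(W'(S)+g_\sigma^2\rho_s\big)u\ge0\qquad\text{whenever }S+u\in\cS .
\end{equation}
\end{lem}

\begin{proof}
Take $\bV=0$ and test $H_F$ on $2^{-1/2}(\varphi,\sgp\,\varphi/\|\nabla\varphi\|_2)$, for a normalized $\varphi\in F$. This gives
\[
\cE(F,S)\ge\|\nabla\varphi\|_2+\tfrac12\int h|\varphi|^2-s_0+\cF(S).
\]
By (H1), $\cF$ controls the $H^1$ norm on $\cS$. Along a minimizing sequence, orthonormal bases of $F$ are thus bounded in $X$ and compact in $L^2$, and $S$ is bounded in $H^1$. Fix $\bV$, the lower components of a trial family, and the coordinates of its upper components in these bases. The trace of $H$ on this family is weakly lower semicontinuous, and so is $\cF$. Hence so is $\cE$, and a minimizer exists.

Let $u_k\in C_c^\infty$ be upper components with the isospin of $\psi_k$, and let $S+u\in\cS$. For small $t>0$ we apply \eqref{up2} to $S+tu$, to $\bV$, and to the projector on the span of the $\psi_k+t(u_k,0)$. Both $r$ and the norms in \eqref{up2} are $O(t)$, and \eqref{up2} is an equality at $t=0$. By minimality, the derivative of its right-hand side at $t=0$ is nonnegative:
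\[
2\operatorname{Re}\sum_k\big((u_k,0),(H-\lambda_k)\psi_k\big)+\int u\rho_s+\cF'(S)u\ge0 .
\]
This gives \eqref{VIS} and the upper component of $H\psi_k=\lambda_k\psi_k$. The lower component holds by definition of $H_F$.
\end{proof}

\section{Properties of the potentials}\label{secP}

In the first three lemmas of this section, $(\psi_k,S,\bV)$ is given by lemma \ref{EL}. We show that the constraints defining $\cS$ and $\cV$ are inactive. The first step is a maximum principle: the scalar field cannot dig a well much deeper than the vector field fills.

\begin{lem}\label{depth}
We have $|S|\le d+\theta V_0$. Consequently,
\begin{equation}\label{bottom}
M+V\ge m-d+(1-\theta)V,\qquad \lambda_k\ge m-d+(1-\theta)(\psi_k,V\psi_k).
\end{equation}
\end{lem}

\begin{proof}
Let $u=(\pm S-\theta V_0-d)_+$. Then $S\mp u\in\cS$. Also $V_0+u/\theta\le v$, because $s_0=d+\theta v$. We use $\mp u$ in \eqref{VIS} and $u/\theta$ in \eqref{VI}, and add the inequalities after multiplying the second by $\theta g_\sigma^2$. This gives
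\[
\int|\nabla u|^2\le\int\big(\theta m_\omega^2V_0\mp W'(S)\big)u-g_\sigma^2\int(\rho\pm\rho_s)u .
\]
Where $u>0$, (H1) gives $\theta m_\omega^2V_0<m_\omega^2(|S|-d)\le\pm W'(S)$. Since $|\rho_s|\le\rho$, we conclude that $u=0$. The first inequality in \eqref{bottom} follows.

For the second, we use $\sgp\,\varphi_k=(\lambda_k+M-V)\chi_k$ to write
\[
\lambda_k=\int(M+V+h)|\varphi_k|^2+\int(2\lambda_k+M-V)|\chi_k|^2\ge(\psi_k,(M+V)\psi_k).\qedhere
\]
\end{proof}

The second step bounds every occupied level. It is obtained by moving part of one orbital into a distant droplet, and is proved in the appendix.

\begin{lem}\label{levels}
There is $g_*$, independent of $Z$ and $N$, with the following property. If $g\ge g_*$, $e\le1$ and $\varepsilon$ is small enough (depending on $g$, $Z$, $N$), then $\lambda_k\le\mu$ for all $k$. Moreover $I_{0,0}(1,0)<\mu$ and $I_{0,0}(0,1)<\mu$.
\end{lem}

From now on $g\ge g_*$ and $\varepsilon$ is small. Let $(\varphi,\chi)$ be one of the orbitals, with eigenvalue $\lambda$, and let $\Lambda=\lambda+M-V\in[\frac9{10}m,3m]$. We eliminate $\chi=\sgp\,\varphi/\Lambda$ and test the equation with $\eta^2\varphi$, where $\eta$ is bounded and Lipschitz. This gives
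\begin{equation}\label{cacc}
\int\frac{|\sgp\,(\eta\varphi)|^2}{\Lambda}+\int(M+V+h-\lambda)\eta^2|\varphi|^2=\int\frac{|\nabla\eta|^2|\varphi|^2}{\Lambda}.
\end{equation}

\begin{lem}\label{bounds}
Let $\ell=\min(m_\omega/4,\sqrt{m\delta})$. If $e$ and $\varepsilon$ are small enough, then
\[
V_j=K_j^{-1}\rho_j\le v/2,\qquad |S|\le d+\theta v/2,\qquad -\Delta S+W'(S)=-g_\sigma^2\rho_s .
\]
Moreover $\|\nabla\psi_k\|_2+\|h\varphi_k\|_2\le Cm$, and for every $x_0$
\begin{equation}\label{mass}
g^2\int e^{-2\ell|x-x_0|}\rho(x)\,dx\le\frac{Cm_\omega^2\delta}{(1-\theta)\ell^3}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Weighted estimates.} Let $\eta>0$ be bounded, with $|\nabla\eta|\le2\ell\eta$. By \eqref{bottom} and lemma \ref{levels}, the function $\Theta=M+V-\lambda+\delta$ satisfies $(1-\theta)V\le\Theta\le3m$. Since $\|\sgp\,u\|_2=\|\nabla u\|_2$, the identity \eqref{cacc} gives
\begin{equation}\label{w1}
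\frac1m\int|\nabla(\eta\varphi)|^2+\int(\Theta+h)\eta^2|\varphi|^2\le C\delta\int\eta^2|\varphi|^2 .
\end{equation}
Now suppose $|\nabla\eta|\le\ell\eta$ and $\varepsilon\le\ell$. Since $|\nabla h|\le\varepsilon h$, we may apply \eqref{w1} to $\eta\min(h,L)^{1/2}$. Letting $L\to\infty$ yields $\|h\eta\varphi\|_2\le C\delta\|\eta\varphi\|_2$. The two equations $\chi=\sgp\,\varphi/\Lambda$ and $\sgp\,\chi=(\delta-\Theta-h)\varphi$ then give
\[
\|\eta\chi\|_2^2\le C\frac\delta m\|\eta\varphi\|_2^2,\qquad\|\nabla(\eta\chi)\|_2^2\le Cm\delta\|\eta\varphi\|_2^2 .
\]
Altogether,
\begin{equation}\label{w2}
\|\nabla(\eta\psi_k)\|_2^2\le Cm\delta\|\eta\psi_k\|_2^2,\qquad \int V_0\eta^2\rho\le\frac T2\int\eta^2\rho,\qquad T:=\frac{C\delta}{1-\theta}.
\end{equation}
The choice $\eta=1$ gives the bounds on $\nabla\psi_k$ and $h\varphi_k$.

\emph{The local mass.} Take $\eta=e^{-\ell|x-x_0|}$. By (H3) we have $T\le v$, so $u=\eta^2(T-V_0)_+$ can be used in \eqref{VI}. Pointwise, $\nabla V_0\cdot\nabla u\le\ell^2T^2\eta^2$ and $V_0u\le T^2\eta^2$. With \eqref{w2} we obtain
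\[
\frac T2\,g^2\int\eta^2\rho\le g^2\int\rho u\le\int\nabla V_0\cdot\nabla u+m_\omega^2V_0u\le Cm_\omega^2T^2\ell^{-3}.
\]
This is \eqref{mass}.

\emph{The fields.} Let $Y_j=K_j^{-1}\rho_j$. Hardy's inequality implies
\[
\int\frac{e^{-m_\omega|x|/2}}{|x|}|u|^2\le C\min\Big(\|u\|_2\|\nabla u\|_2,\ \frac{\|\nabla u\|_2^2}{m_\omega}\Big).
\]
We apply this around $x_0$ to $u=\eta\psi_k$, and use $2\ell\le m_\omega/2$, \eqref{w2} and \eqref{mass}. The result is
\[
Y_0(x_0)\le\frac{CTm_\omega^2}{\ell^3}\min\Big(\sqrt{m\delta},\frac{m\delta}{m_\omega}\Big)
\le CT\Big(\frac{\sqrt{m\delta}}{m_\omega}+\frac{m_\omega}{\sqrt{m\delta}}\Big)\le\frac v2,
\]
by (H3). Since $2g_\rho^2\le g^2$, we have $Y_p,Y_n\le Y_0$. Hardy's inequality also gives $Y_c\le Ce^2Am$, which is at most $v/2$ for small $e$. Thus $f_j=Y_j-V_j$ can be used in \eqref{VI}, and this yields $V_j=Y_j$. Lemma \ref{depth} now gives $|S|\le d+\theta v/2<s_0$, so that \eqref{VIS} is an equation.
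\end{proof}

We shall also use a standard local estimate. If $H\psi=\lambda\psi$ with $h=0$ and $|\lambda|\le m$, scaling and interior elliptic regularity give
\begin{equation}\label{local}
|\psi(x)|^2\le Cm^3\int_{B(x,1/m)}|\psi|^2 .
\end{equation}

The last lemma describes the fragments into which a nucleus could break. We call \emph{cluster} an $H^1$ solution of \eqref{sys} with $e=0$ such that
\[
\lambda_k\in[m-d,\mu],\qquad V_j\le v/2,\qquad |S|\le d+\theta v/2 .
\]
Its orbitals keep their isospin and are not all zero, but they need not be orthonormal. Let $\cL=-\Delta+m_\sigma^2$.

\begin{lem}\label{tail}
For every cluster there is $\gamma>m_\sigma$ such that $\psi_k$, $V$ and $\cL S$ are $O(e^{-\gamma|x|})$. Moreover $S=O(e^{-m_\sigma|x|})$ and, for every unit vector $\nu$,
\[
\alpha(\nu):=\int e^{m_\sigma\nu\cdot x}\cL S(x)\,dx=\lim_{R\to\infty}4\pi Re^{m_\sigma R}S(R\nu)<0 .
\]
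\end{lem}

The proof is in the appendix.

\section{Proof of theorem \ref{main}}\label{secM}

We remove the confinement, following the concentration-compactness method \cite{Lions}. Consider the minimizers of lemma \ref{EL}, with $e$ and $\varepsilon$ so small that lemmas \ref{levels} and \ref{bounds} apply.

We first note that the confinement carries no energy in the limit. Apply \eqref{up2} with $h$ replaced by $(1-t)h$, for small $t>0$. Since $\|h\varphi_k\|_2\le Cm$, we obtain
\[
I_{e,0}\le I_{e,\varepsilon}-t\sum_k\int h|\varphi_k|^2+C't^2 .
\]
By \eqref{cont}, it follows that
\begin{equation}\label{noconf}
\sum_k\int h_\varepsilon|\varphi_k|^2\longrightarrow0
\end{equation}
when $\varepsilon\to0$ at fixed $e$, and also when $(e,\varepsilon)\to(0,0)$.

\subsection{Vanishing does not occur}
Let $\gamma_0=(m-\mu)/2$ and $\Omega=\{S\le-\gamma_0\}$. Outside $\Omega$ we have $M+V+h-\lambda_k\ge\gamma_0$. So \eqref{cacc} with $\eta=1$ shows that $\Omega$ is not empty. Next, use \eqref{cacc} with $\eta=\exp\big(\gamma_1\min(\operatorname{dist}(x,\Omega),L)\big)$ and $\gamma_1^2=m\gamma_0/4$. The gradient term controls $\eta\chi_k$, and letting $L\to\infty$ gives
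\begin{equation}\label{agmon}
\int e^{2\gamma_1\operatorname{dist}(x,\Omega)}\rho(x)\,dx\le C' .
\end{equation}
The density is bounded in $L^1\cap L^3$, so the equation for $S$ shows that $S$ is uniformly H\"older continuous. As $S$ is also bounded in $L^2$, the set $\Omega$ can be covered by $C'$ unit balls.

\subsection{Dichotomy does not occur}
The next lemma says that clusters attract each other. It allows an orbital to be shared among several clusters, as in the binding inequalities of \cite{RN}.

\begin{lem}\label{glue}
Let $(\psi_k^i,S^i,\bV^i)$, $1\le i\le J$, be clusters with the same eigenvalues $\lambda_k$, whose Gram matrices sum to the identity. Then
\[
I_{0,0}\le\sum_k\lambda_k+\sum_i\big(\cF(S^i)-\cG(\bV^i)\big),
\]
and the inequality is strict if $J\ge2$.
\end{lem}

\begin{proof}
For $J=1$ this is \eqref{up2} with $r=0$. Let $J\ge2$. Fix a unit vector $\nu$ and translate the $i$-th cluster by $iR\nu$, without changing the notation. Put
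\[
\psi_k=\sum_i\psi_k^i,\qquad S=\sum_iS^i,\qquad \bV=\sum_i\bV^i .
\]
For large $R$ we have $S\in\cS$ and $\bV\in\cV$, and $\bV$ is balanced with the densities $\sum_i\rho_j^i$. We write $\approx$ for equality up to $O(e^{-\gamma R})$, for some $\gamma>m_\sigma$.

Let $P$ be the projector on the span of the $\psi_k$. By lemma \ref{tail}, the Gram matrix of the $\psi_k$ is $\approx1$. Also $\|\rho_j^P-\sum_i\rho_j^i\|_1\approx0$, and this norm dominates the squared norm in \eqref{up2}. The vectors
\[
(H-\lambda_k)\psi_k=\sum_{i\ne l}(\beta S^i+V^i)\psi_k^l
\]
have norm $O(e^{-m'R})$ for every $m'<m_\sigma$. Hence $r^2\approx0$ and $PHP\ge(M_0-v)P$. Furthermore,
\[
\tr(HP)\approx\sum_k\lambda_k+\sum_{i\ne l}\int S^i\rho_s^l,\qquad \cG(\bV)\approx\sum_i\cG(\bV^i).
\]

Let $U(t)=W(t)-m_\sigma^2t^2/2$. Every monomial of
\[
U\Big(\sum_it_i\Big)-\sum_iU(t_i)-\sum_{i\ne l}t_iU'(t_l)
\]
either is of the form $t_i^2t_l^2$ or involves three distinct indices. For $t_i=S^i$, its integral is therefore $\approx0$. Using $\cL S^l=-U'(S^l)-g_\sigma^2\rho_s^l$, we find
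\[
\cF(S)+\sum_{i\ne l}\int S^i\rho_s^l\approx\sum_i\cF(S^i)-\frac1{g_\sigma^2}\sum_{i<l}(S^i,\cL S^l).
\]
The terms with $l>i+1$ are $\approx0$. The kernel of $\cL^{-1}$ is $e^{-m_\sigma|x|}/(4\pi|x|)$, and $\cL S^i$ decays faster than this kernel. Hence
\[
(S^i,\cL S^{i+1})=\big(\alpha^i(\nu)\alpha^{i+1}(-\nu)+o(1)\big)\frac{e^{-m_\sigma R}}{4\pi R}.
\]
The products $\alpha^i(\nu)\alpha^{i+1}(-\nu)$ are positive by lemma \ref{tail}. These terms dominate all the errors, and \eqref{up2} gives the strict inequality for large $R$.
\end{proof}

We claim that \emph{the diameter of $\Omega$ is bounded uniformly for small $e$ and $\varepsilon$}. Suppose it is not, and take a sequence $(e,\varepsilon)\to(0,0)$ along which it diverges. After extraction, there are $J\ge2$ sequences of points $y^i\in\Omega$ whose mutual distances diverge, and $\Omega$ stays within a bounded distance of them. We may assume that the $\lambda_k$ converge. We may also assume that $\psi_k(\cdot+y^i)\to\psi_k^i$ weakly in $H^1$, and that $S(\cdot+y^i)\to S^i$ weakly in $H^1$ and locally uniformly. In particular $S^i(0)\le-\gamma_0$, so that $\cF(S^i)>0$.

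By \eqref{agmon}, $\psi_k-\sum_i\psi_k^i(\cdot-y^i)\to0$ in $L^2$, and hence in $L^q$ for $2\le q<6$. So the Gram matrices of the families $(\psi_k^i)_k$ sum to the identity. The translated potentials $V_j=K_j^{-1}\rho_j$ converge locally uniformly to the potentials $V_j^i$ of the limiting densities, with $V_c^i=0$. Likewise $\cG(\bV)=\frac12\sum_j(\rho_j,K_j^{-1}\rho_j)\to\sum_i\cG(\bV^i)$. By \eqref{cont} and the lower semicontinuity of $\cF$,
\begin{equation}\label{split}
I_{0,0}\ge\sum_k\lambda_k+\sum_{i=1}^J\big(\cF(S^i)-\cG(\bV^i)\big).
\end{equation}

If the family $(\psi_k^i)_k$ is not zero, then neither is the family of its upper components, since $\chi_k=\sgp\,\varphi_k/\Lambda$. By \eqref{noconf} and $|\nabla h_\varepsilon|\le\varepsilon^2$, the function $h_\varepsilon(\cdot+y^i)$ then tends to zero locally uniformly. So $(\psi_k^i,S^i,\bV^i)$ is a cluster. If the family is zero, the index $i$ contributes $\cF(S^i)>0$ to \eqref{split}. We apply lemma \ref{glue} to the clusters. Since $J\ge2$, either there are at least two of them or some family is zero. In both cases we contradict \eqref{split}, and the claim is proved.

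\subsection{Solutions of the equations}
Fix a small $e$, let $\varepsilon\to0$ and translate a point of $\Omega$ to the origin. By the claim and \eqref{agmon}, a subsequence of the orbitals converges in $L^q$ for $2\le q<6$. As above, the limit is an orthonormal solution of \eqref{sys}. It inherits $\lambda_k\le\mu$ and the bounds of lemmas \ref{depth} and \ref{bounds}. Its energy is at most $\lim I_{e,\varepsilon}=I(Z,N)$.

Conversely, take any orthonormal solution with $\lambda_k>0$, $S\in\cS$ and $\bV\in\cV$. The form of $H$ is positive on the span of its orbitals and negative on $0\oplus L^2$. So the upper components span a space $F$ of dimension $A$, and the $\psi_k$ are the top eigenvectors of $H_F$. By \eqref{up2} with $r=0$, the energy of this solution equals $\cE(F,S)$, which is at least $I(Z,N)$. This proves i.

\subsection{The binding inequalities and saturation}
Let $e=0$, and take ground states for $(Z',N')$ and for $(Z-Z',N-N')$. Complete each family of orbitals by zeros, in complementary positions. We obtain two clusters whose Gram matrices sum to the identity, so lemma \ref{glue} gives ii. By induction and lemma \ref{levels},
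\[
I(Z,N)\le Z\,I(1,0)+N\,I(0,1)<A\mu .
\]
For given $(Z,N)$ these are finitely many strict inequalities, and they persist for small $e$ by \eqref{cont}.

The bound on $\rho$ follows from \eqref{mass} and \eqref{local}. Finally, $\cF\ge0$ and $\cG(\bV)=\frac12\sum_k(\psi_k,V\psi_k)$. By \eqref{bottom}, $\lambda_k\ge m-d$ and $(\psi_k,V\psi_k)\le\delta/(1-\theta)$. This gives the lower bound in iii.\ and completes the proof. \qed

\section{Proof of theorem \ref{regimes}}\label{secR}

\emph{Case a.} The potential $W$ is strictly convex, and \eqref{attr} means $am_\sigma^2<1$. So we can fix a small $s>0$ such that $B:=s-\sqrt{2aW(-s)}>0$. Since $b_3>0$, there is $d\ge s$ with $|W'(t)|\ge m_\omega^2(|t|-d)$ for all $t$. This gives (H1). We take $\mu=m-B/2$ and $v=cm$, with $c>0$ small and independent of $m$.

For large $m$ we have $s_0\le m/2$ and $\mu^2+m_\sigma^2<m^2$. The number $\delta=d-B/2$ does not depend on $m$. So the expression that (H3) requires to be at most $v$ is $O(\sqrt m)$, and (H3) holds. On $[-2\theta v,2\theta v]$ we have $W''-m_\sigma^2=O(cm+c^2m^2)$, which gives (H2). Condition (H4) reads
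\[
s-B<\Big(s-\frac B2\Big)\Big(1-\frac{3s}{2m}-C_0c\Big).
\]
For small $c$ and large $m$ it holds with a margin independent of $m$. The proof of lemma \ref{levels} then shows that $g_*$ can be chosen independent of $m$.

\emph{Case b.} We take
\[
v=\frac m{8C_0},\qquad d=s+\theta v\frac{m_\omega^2}{m_\sigma^2},\qquad \mu=M_*+\delta_1 .
\]
First fix $\delta_1>0$ so small that (H3) holds whenever $\delta\le2\delta_1$ and $\theta\le1/2$. Then choose $\theta_*\le1/2$ so small that, for $\theta\le\theta_*$ and $\kappa\le\theta$, we have $d-s\le\delta_1$, $s_0\le m/2$ and (H2). Since $\delta=\delta_1+d-s$, (H3) holds.

For $|t|\ge s$ one checks that $\sgn(t)W'(t)\ge m_\sigma^2(|t|-s)$. If $d\le|t|\le s_0$, this is at least $\theta vm_\omega^2\ge m_\omega^2(|t|-d)$. Since $\kappa>0$, (H1) follows. Finally, $a\le5/(3\theta m_\omega^2)$ and $W(-s)=\kappa s^4/4$. The left-hand side of (H4) is thus at most $s^2m_\omega^{-1}\sqrt{\kappa/\theta}$, while the right-hand side is at least $\delta_1/8$. So (H4) holds if $\kappa\le c\theta$ with $c\le1$ small. \qed

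\appendix
\section{Proofs of lemmas \ref{levels} and \ref{tail}}

\begin{proof}[Proof of lemma \ref{levels}]
\emph{A comparison state.} Fix $k$, a number $t\in(0,1]$ and a depth $s'\in\{0,s\}$. Let $\xi\in C_c^\infty$ be a normalized spinor with zero lower component and the isospin of $\psi_k$. Let $\tilde S\in C_c^\infty$ satisfy $-s'\le\tilde S\le0$, with $\tilde S=-s'$ on the support of $\xi$. In this step, $o(1)$ refers to $\varepsilon\to0$, uniformly in $e\le1$.

The quantities $\lambda_l$, $\|\rho\|_1$, $\|S\|_{H^1}$ and $\|V_j\|_6$ are bounded by $C'$. The ball $B(0,\varepsilon^{-1/2})$ contains more and more disjoint translates of the supports of $\xi$ and $\tilde S$, and $h_\varepsilon\to0$ on it. We can therefore translate $\xi$ and $\tilde S$ to a place where $h_\varepsilon$ and the local versions of these three norms are $o(1)$.

Let $S'=\max(S+\tilde S,-s_0)$, so that $\cF(S')\le\cF(S)+\cF(\tilde S)+o(1)$. Let $H'$ be the operator with potentials $S'$, $\bV$, $h$. Replace $\psi_k$ by $\psi_k'=\sqrt{1-t}\,\psi_k+\sqrt t\,\xi$, keep the other orbitals, and let $P$ be the projector on the new family. This family is orthonormal up to $o(1)$. With $z=\lambda_k-(m-s')$, we have
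\[
\tr(H'P)=\sum_l\lambda_l-tz+o(1),\qquad \rho_j^P=\rho_j-t|Q_j\psi_k|^2+t|Q_j\xi|^2+o(1)\ \text{ in }L^1,
\]
and $PH'P\ge(M_0-o(1))P$. Computing $(H'-\lambda_k+tz)\psi_k'$ gives
\[
r^2\le t(1-t)z^2+t\|\nabla\xi\|_2^2+o(1).
\]
The minimality of $(F,S)$, \eqref{up1} and lemma \ref{hardy} now imply
\begin{multline}\label{move}
tz\le\cF(\tilde S)+\frac{3t}{2m}\big((1-t)z^2+\|\nabla\xi\|_2^2\big)+o(1)\\
+\sup_{\bff}\Big\{-t\sum_j\int f_j|Q_j\psi_k|^2+t\Big(1+\frac{Cv}m\Big)\sum_j\int|f_j||Q_j\xi|^2-\Big(1-\frac{Cv}m\Big)D(\bff)\Big\}.
\end{multline}
We estimate the terms containing $\xi$ in the supremum by
\begin{equation}\label{self}
\sum_j\int|f_j||Q_j\xi|^2\le\sqrt{2\Gamma D(\bff)},\qquad \Gamma:=ag_\sigma^2\int|\xi|^4+\iint\frac{|\xi(x)|^2|\xi(y)|^2}{4\pi|x-y|}\,dx\,dy .
\end{equation}

\emph{A rough bound.} Take $t=1$, $s'=0$, $\tilde S=0$, and let $\xi$ be so spread out that $\Gamma$ and $\|\nabla\xi\|_2$ are small. The first term in the supremum is at most $3v$. Hence $\lambda_k\le m+4v$ for small $\varepsilon$.

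\emph{The bound by $\mu$.} Take $s'=s$, so that $z\le s+4v$. We may assume $z>0$, since $\mu>m-s$. By lemma \ref{hardy}, the Cauchy--Schwarz inequality and \eqref{bottom}, for every $\tau>0$,
\[
-t\sum_j\int f_j|Q_j\psi_k|^2\le t\sqrt{2D(\bff)(\psi_k,V\psi_k)}\le\tau D(\bff)+\frac{t^2(z+d)}{2\tau(1-\theta)} .
\]
Choose $\xi$ supported in a ball $B_R$, with $|B_R|\int|\xi|^4\to1$ and $\|\nabla\xi\|_2\to0$ as $R\to\infty$. Let $\tilde S=-s$ on $B_R$ and $\tilde S=0$ outside $B_{R+1}$, with bounded gradient. Finally, let
\[
t=\frac{\varrho|B_R|}{g_\sigma^2},\qquad \varrho=\sqrt{2W(-s)/a}.
\]
As $R\to\infty$, and uniformly in $g$, we have
\[
\frac{\cF(\tilde S)}t+\frac t2\,ag_\sigma^2\int|\xi|^4\longrightarrow\frac{W(-s)}\varrho+\frac{a\varrho}2=\sqrt{2aW(-s)} .
\]
We insert these estimates and \eqref{self} into \eqref{move} and divide by $t$. For small $\tau$ this gives
\begin{multline*}
z\Big(1-\frac{3s}{2m}-\frac{6v}m-\frac t{2\tau(1-\theta)}\Big)\\
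\le\Big(1+\frac{Cv}m+C\tau\Big)\sqrt{2aW(-s)}+\omega(R)+C_Rt+\frac{td}{2\tau(1-\theta)}+o(1).
\end{multline*}
Here $\omega(R)\to0$ as $R\to\infty$. Both $\omega(R)$ and $C_R$ can be taken independent of $g$, $Z$, $N$ and of $m\ge m_\omega$. We choose $\tau$ small, then $R$ large, then $g$ so large that $t$ is small, and finally $\varepsilon$ small. By (H4) we obtain $z\le\mu-m+s$, that is, $\lambda_k\le\mu$.

\emph{One nucleon.} Apply \eqref{up1} to $\bV=0$, $\rho_j=0$, $S=\tilde S$ and the projector on $\xi$, where now $\varrho|B_R|=g_\sigma^2$. The same computation bounds $I_{0,0}(1,0)$ and $I_{0,0}(0,1)$ by
\[
m-s+\Big(1+\frac{Cv}m\Big)\sqrt{2aW(-s)}+\omega(R).
\]
By (H4), this is less than $\mu$ for large $g$.
\end{proof}

\begin{proof}[Proof of lemma \ref{tail}]
\emph{Decay.} The functions $S$ and $V$ are continuous and tend to zero at infinity. Let $\gamma^2<m^2-\mu^2$. Outside a large ball, $M+V-\lambda_k-\gamma^2/\Lambda$ is bounded below by a positive constant. So \eqref{cacc} with $\eta=e^{\gamma\min(|x|,L)}$, together with \eqref{local}, gives $\psi_k=O(e^{-\gamma|x|})$. By (H3) we can take $\gamma>m_\sigma$. Since $m_\omega>m_\sigma$, the same bound holds for $V$ after decreasing $\gamma$.

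As $W'(S)/S\to m_\sigma^2$ at infinity, the comparison principle gives $S=O(e^{-m'|x|})$ for every $m'<m_\sigma$. Hence $\cL S=-g_\sigma^2\rho_s+O(S^2)$ is $O(e^{-\gamma|x|})$ for some $\gamma>m_\sigma$. The bound on $S$ and the formula for $\alpha(\nu)$ follow from the explicit kernel of $\cL^{-1}$. It remains to find the sign of $\alpha$.

\emph{The scalar density is positive on average.} Let $k_0=7m/8$, and let $\eta>0$ be bounded with $|\nabla\eta|\le k_0\eta$. For each orbital, multiply the two components of the Dirac equation by $\eta\varphi$ and $\eta\chi$, subtract and integrate by parts. This gives
\[
\Big|\int\eta\big((\lambda-V)(|\varphi|^2-|\chi|^2)-M|\psi|^2\big)\Big|\le\int|\nabla\eta||\varphi||\chi|\le\frac{k_0}2\int\eta|\psi|^2 .
\]
Since $M-V-k_0/2\ge m/20$ and $0<\lambda\le m$, we obtain
\begin{equation}\label{gordon}
\int\eta\rho_s\ge\frac1{20}\int\eta\rho .
\end{equation}

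\emph{A short-range correction.} Let $G$ be the kernel of $(-\Delta+k_0^2)^{-1}$, so that $G*G=e^{-k_0|x|}/(8\pi k_0)$. Let $\zeta=k_0^2-m_\sigma^2\ge13m^2/64$, and set
\[
w=g_\sigma^2(G+\zeta\,G*G)*\rho_s,\qquad q=g_\sigma^2\zeta^2\,G*G*\rho_s .
\]
Then $\cL w=g_\sigma^2\rho_s-q$, and $w=O(e^{-\gamma|x|})$ for some $\gamma>m_\sigma$. By \eqref{gordon},
\[
q\ge\frac{g_\sigma^2\zeta^2}{20}\,G*G*\rho>0 .
\]
By \eqref{local}, $G*\rho\le Cm^2\,G*G*\rho$. Therefore $|w|\le Cq/m^2$ pointwise. The resolvent identity gives $g^2G*\rho=V_0+(m_\omega^2-k_0^2)G*V_0\le v$, so we also have $|w|\le2\theta v$. Let $f(t)=-W'(-t)$. By (H2),
\[
|f(w)-m_\sigma^2w|\le\frac{m^2|w|}{C_0}\le\frac q2 .
\]

\emph{The sign.} The function $y=-S-w$ satisfies
\[
-\Delta y+f(-S)-f(w)=q-\big(f(w)-m_\sigma^2w\big)\ge q/2>0 .
\]
Where $y<0$ we have $-S<w\le2\theta v$, and so $f(-S)\le f(w)$ by (H2). Testing with the negative part of $y$ shows that $y\ge0$. Now write $f(-S)-f(w)=c(x)y$. The function $c$ is bounded, and $c=m_\sigma^2+O(e^{-m_\sigma|x|})$. By the strong maximum principle, $y>0$. The function
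\[
\frac{e^{-m_\sigma|x|}+e^{-3m_\sigma|x|/2}}{|x|}
\]
is a subsolution of $-\Delta+c$ outside a large ball, where $c>0$. So $y$ is bounded below there by a positive multiple of it. Since $w$ decays faster, $-S$ is bounded below at infinity by a positive multiple of $e^{-m_\sigma|x|}/|x|$. Hence $\alpha(\nu)<0$.
\end{proof}

\end{document}
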